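\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[capitalize]{cleveref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ck}{^{\vee}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Proj}{\overrightarrow{\Psi}^{c}}
\newcommand{\Inj}{\overleftarrow{\Psi}^{c}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{The action of an arbitrary element on an arbitrary root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

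\begin{document}

\begin{abstract}
The orbits of a Coxeter element on a finite or affine root system are well understood.
We show that a single hyperplane governs the orbits of any Weyl group element on any Coxeter or Kac--Moody root system of finite rank.
For a Coxeter element in indefinite type, we give an explicit transversal and prove that the growth series of the orbits of real roots is rational.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
Steinberg \cite{Steinberg} showed that a Coxeter element has $n$ orbits, all of the same size, on an irreducible finite root system of rank $n$.
One can also name a \newword{transversal}, that is, a set meeting each orbit exactly once.
For the Coxeter element $c=s_1\cdots s_n$, either of the sets
\[
\Proj=\set{s_1\cdots s_{j-1}\alpha_j:1\le j\le n},\qquad
\Inj=\set{s_n\cdots s_{j+1}\alpha_j:1\le j\le n}
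\]
will do.
In affine type, Reading and Stella proved the following uniform version of a result of Dlab and Ringel \cite{DR}.

\begin{theorem}[{\cite[Theorem~1.2 and Section~4]{RS}}]\label{affine}
Let $c$ be a Coxeter element of an affine root system.
There is a hyperplane $U^c$ that contains a root if and only if the $c$-orbit of that root is finite.
The infinite orbits have transversal $\Proj\cup\Inj$, and $n$ of them lie on each side of $U^c$.
\end{theorem}

They also give an explicit transversal of the finite orbits.

Here we remove both hypotheses of \cref{affine}: the root system need not be affine, and the element need not be a Coxeter element.
By a root system $\Phi$ we mean either the root system of a Coxeter group of finite rank, or the set of real and imaginary roots of a generalized Cartan matrix, symmetrizable or not.
Let $V$ be its span, let $W$ be its Weyl group, and let $\widehat W$ be the extension of $W$ by the automorphisms of the Cartan matrix.
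For $w\in\widehat W$, let $\ell(w)$ be the number of positive roots that $w$ makes negative, and put $\ell_\infty(w)=\lim_k\ell(w^k)/k$.
Call the $w$-orbit of $\beta$ \newword{outward} if $w^k\beta$ is negative for $k\ll0$ and positive for $k\gg0$.
The negative of an outward orbit is \newword{inward}.

The new feature outside affine type is a third kind of orbit, which crosses the hyperplane.
Our main theorem says that it does so exactly once.

\begin{theorem}\label{main}
Let $\Phi$ be any root system and let $w\in\widehat W$.
There is a linear functional $\phi$ on $V$ for which \textup{(1)--(3)} hold.
\begin{enumerate}[\qquad\upshape(1)]
\item The $w$-orbit of a root $\beta$ is finite if and only if $\phi(\beta)=0$.
\item There are exactly $\ell_\infty(w)$ outward orbits, and $\phi$ is positive on them.
There are exactly $\ell_\infty(w)$ inward orbits, and $\phi$ is negative on them.
\item On every other infinite orbit, $k\mapsto\phi(w^k\beta)$ is strictly monotone and unbounded above and below.
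Thus
\[\set{\beta\in\Phi:\phi(\beta)\,\phi(w\beta)<0}\]
is a transversal of these orbits.
\item If $\Phi$ is irreducible of indefinite type and $w\in W$ lies in no proper parabolic subgroup, then there are only finitely many finite orbits, and they consist of real roots.
\end{enumerate}
\end{theorem}

The functional is built from eigenvectors and generalized eigenvectors.
For a Coxeter element, no eigenvectors are needed.
Write the Cartan matrix as $A=A_++A_-$, with $A_+$ upper triangular, $A_-$ lower triangular, and $1$'s on both diagonals.
Regard roots as column vectors in the basis of simple roots.
In irreducible indefinite type there is a row vector $\eta$ with positive entries such that $\eta A$ has negative entries, and $\eta$ can be taken integral when $A$ is.
For any such $\eta$, define
\[\Omega^c=\set{\beta\in\Phi:\ \eta A_+\beta\le0\ \text{ and }\ \eta A_-\beta<0}.\]

\begin{theorem}\label{cox}
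Suppose $\Phi$ is irreducible of indefinite type and $c=s_1\cdots s_n$.
\begin{enumerate}[\qquad\upshape(1)]
\item Every $c$-orbit is infinite.
\item Exactly $2n$ orbits contain roots of both signs, and $\Proj\cup\Inj$ is a transversal of them.
\item The set $\Omega^c$ is a transversal of the orbits consisting of positive roots, and $-\Omega^c$ is a transversal of those consisting of negative roots.
\end{enumerate}
\end{theorem}

These orbits can also be counted.
The \newword{depth} $\dep\beta$ of a positive real root is the least length of an element of $W$ that makes it negative.
For a $c$-orbit $\cO$ consisting of positive real roots, let $\dep\cO$ be the least depth of a member.
Let $G_c(q)=\sum_\cO q^{\dep\cO}$, summed over all such orbits.

\begin{theorem}\label{count}
Suppose $W$ is irreducible and neither finite nor affine.
Then $G_c(q)$ is a rational function.
Its coefficients have the same exponential growth rate as the numbers of positive real roots of given depth, and this rate exceeds $1$.
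\end{theorem}

\begin{example}
Let $n=3$ and $a_{ij}=-2$ for $i\ne j$.
Write roots as $(x_1,x_2,x_3)$.
For $c=s_1s_2s_3$ and $\eta=(1,1,1)$, the set $\Omega^c$ is cut out by $x_1\le x_2+3x_3$ and $x_3<3x_1+x_2$.
Positive real roots correspond to edges of the Cayley graph, which is a trivalent tree.
The orbits counted by $G_c$ come from the edges off the line through the powers of $c$.
Modulo $c$ these edges form three binary trees, attached at distances $0$, $1$, $1$ from the nearest power of $c$.
Hence $G_c(q)=q(1+2q)/(1-2q)$.

For $w=s_1s_2$ acting on the real roots, take $\phi=x_1-x_2-x_3$.
This is odd on real roots, and $\phi(wx)=\phi(x)+4x_3$.
There are four orbits with $x_3=0$, and the orbits with $x_3>0$ have transversal $0<x_2+x_3-x_1<4x_3$.
\end{example}

\begin{remark}
The closest earlier work is Krammer's \cite{Krammer}.
The division of real roots into periodic, even and odd ones (the odd ones being outward or inward) and the count of odd orbits go back to him.
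So does the use of Perron--Frobenius theory for elements lying in no proper parabolic subgroup, and \cref{eigen} is a variant of that analysis which also covers nonsymmetrizable matrices.
For real roots, \cref{main}(4) is known \cite{Krammer,Marquis2}.
For Coxeter elements, dominant eigenvalues were studied by Howlett \cite{Howlett}, Ringel \cite{Ringel} and McMullen \cite{McMullen}.
De la Pe\~na and Takane \cite{PT} used the eigenvectors to tell preprojective, regular and preinjective modules apart.

\cref{cox}(2) is Speyer's theorem \cite{Speyer} that powers of $c$ are reduced.
For generalized Cartan matrices, \cref{cox}(1) is due to Marquis \cite[Lemma~3.4]{Marquis1}.
Our argument reproves both, using the same classical factorization of $c$ as Marquis.
The functional $\eta A_+$ is modeled on the defect of \cite{DR}.
The series counting all positive real roots by depth is rational by de Man \cite{deMan}; see also \cite{BHS}.
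To our knowledge, the existence of $\phi$ for all $w$ and $\Phi$, the transversal $\Omega^c$, and \cref{count} are new.
\end{remark}

\begin{remark}
The transversal in \cref{main}(3) is easily completed.
Each outward orbit has a unique root $\beta$ with $w^{-1}\beta$ negative and $w^k\beta$ positive for all $k\ge0$, and the negatives of these represent the inward orbits.
Some power $w^N$ fixes every root in $\ker\phi$, since these roots span a finite-dimensional space.
If $\theta$ is a linear functional that is injective on $\Phi$, the finite orbits are represented by the roots in $\ker\phi$ with $\theta(\beta)\le\theta(w^k\beta)$ for $0<k<N$.
This last description is formal, and for affine Coxeter elements it does not supersede the one in \cite{RS}.
We prove \cref{count} only for Coxeter elements.
\end{remark}

\section{Root systems and cones}\label{roots}
Let $A=[a_{ij}]_{1\le i,j\le n}$ be either a generalized Cartan matrix or the matrix $[-2\cos(\pi/m_{ij})]$ of a Coxeter system.
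We call the second case the \newword{geometric representation}.
Let $V$ and $V\ck$ be real vector spaces with bases $\set{\alpha_i}$ and $\set{\alpha_i\ck}$, paired by $K(\alpha_i\ck,\alpha_j)=a_{ij}$.
The Coxeter group $W$ acts faithfully on both, preserving $K$, by
\[s_iz=z-K(\alpha_i\ck,z)\alpha_i,\qquad s_iy=y-K(y,\alpha_i)\alpha_i\ck.\]
The \newword{real roots} are the vectors $\beta=u\alpha_i$ with $u\in W$.
Such a root has a co-root $\beta\ck=u\alpha_i\ck$ of the same sign, and a reflection $t_\beta=us_iu^{-1}$.
In the geometric representation all roots are real, and we identify $V\ck$ with $V$.
The \newword{height} $\hgt$ of a vector is the sum of its coordinates.
For $J\subseteq\set{1,\dots,n}$, we use the usual notation $W_J$, $V_J$, $V_J\ck$.
A \newword{parabolic subgroup} is a conjugate of some $W_J$.
We use the following standard facts \cite{BB,Kac,Krammer,MP}.

\begin{itemize}
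\item The real roots, with their signs and $W$-action, depend only on the Coxeter system.
The group $\widehat W$ permutes the positive imaginary roots.
The real roots in $V_J$ are the real roots of $W_J$, and $W_J$ permutes the other positive roots.
\item Only finitely many positive roots have height below a given bound.
\item An element of $W$ of finite order lies in a finite parabolic subgroup.
\item For nonproportional real roots $\beta,\beta'$, the numbers $K(\beta\ck,\beta')$ and $K(\beta'{}\ck,\beta)$ have the same sign.
Their product is at least $4$ exactly when $t_\beta t_{\beta'}$ has infinite order.
\item An irreducible $A$ is of one of three types \cite[Chapter~4]{Kac}.
In \newword{finite type}, $W$ is finite.
In \newword{affine type}, there is $\delta\ck\in V\ck$ with positive coordinates and $K(\delta\ck,\,\cdot\,)=0$.
In \newword{indefinite type}, there is $\eta\in V\ck$ with positive coordinates and $K(\eta,\alpha_i)<0$ for all $i$.
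In the last two types, $W$ is infinite.
\end{itemize}

Let $V\ck_+$ be the cone of vectors with nonnegative coordinates, and set
\[\cK\ck=\set{y\in V\ck_+:K(y,\alpha_i)\le0\text{ for all }i},\qquad \cZ\ck=\bigcap_{u\in W}uV_+\ck.\]
Define $V_+$, $\cK$ and $\cZ$ in $V$ in the same way.
Call $y\in V\ck$ \newword{stably positive} if every $uy$, for $u\in W$, has strictly positive coordinates.

For $u\in\widehat W$, let $\inv(u)$ be the finite set of positive roots $\beta$ with $u^{-1}\beta$ negative.
If $u=s_{i_1}\cdots s_{i_l}$ is reduced, then $\inv(u)$ consists of the roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, and induction on $l$ gives
\begin{equation}\label{telescope}
u^{-1}y=y-\sum_{j=1}^lK(y,\beta_j)\,\alpha\ck_{i_j}\qquad(y\in V\ck).
\end{equation}
For $y\in\cK\ck$ it follows that $u^{-1}y-y\in V\ck_+$, so $W\cK\ck\subseteq\cZ\ck$.
Likewise $W\cK\subseteq\cZ$.
If moreover $u$ fixes $y\in\cK\ck$, then all $K(y,\beta_j)$ vanish, and hence by induction $K(y,\alpha_{i_j})=0$ for all $j$.

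The next two lemmas are familiar from work on dominance and the imaginary cone \cite{BH,Dyer}.

\begin{lemma}\label{pair}
Let $\beta,\beta'$ be nonproportional real roots with $K(\beta\ck,\beta')=-a<0$, $K(\beta'{}\ck,\beta)=-b$ and $ab\ge4$.
Then $z=\sqrt a\,\beta+\sqrt b\,\beta'$ lies in $\pm W\cK$.
If $\beta$ and $\beta'$ are positive, then $z\in W\cK$.
\end{lemma}
\begin{proof}
If $u\beta=\alpha_i$, then one of $u$ and $s_iu$ sends $\beta$ and $\beta'$ to roots of the same sign.
So, after moving the pair and perhaps negating it, we may assume both roots are positive.
Among the $u$ that keep both positive, choose one minimizing $\hgt(uz)$.
Suppose $K(\alpha_i\ck,uz)>0$.
Since $K(\beta\ck,z)=\sqrt a(2-\sqrt{ab})\le0$ and similarly $K(\beta'{}\ck,z)\le0$, the root $\alpha_i$ is neither $u\beta$ nor $u\beta'$.
Then $s_iu$ contradicts minimality.
Thus $uz\in\cK$.
\end{proof}

\begin{lemma}\label{pigeon}
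Every infinite set of real roots contains two roots whose reflections generate an infinite group.
\end{lemma}
\begin{proof}
We may work in the geometric representation, with a set $X$ of positive roots.
There $K$ takes only finitely many values in $(-2,2)$ on pairs of roots \cite[Section~4.5]{BB}.
If the claim fails, $K$ takes finitely many values on $X\times X$.
Choose a basis for the span of $X$ inside $X$.
Two distinct $\beta,\beta'\in X$ pair identically with this basis.
Then $K(\beta,\beta')=K(\beta,\beta)=2$, so the claim holds after all.
\end{proof}

\begin{lemma}\label{outside}
Let $y\in V_J\ck$ be stably positive with respect to $W_J$.
Let $\beta$ be a root whose $W_J$-orbit consists of positive roots.
Then either $K(V_J\ck,\beta)=0$ or $K(y,\beta)<0$.
\end{lemma}
\begin{proof}
Choose $u\in W_J$ minimizing $\hgt(u\beta)$.
Then $K(\alpha_j\ck,u\beta)\le0$ for all $j\in J$.
So $K(y,\beta)=K(uy,u\beta)\le0$, with equality only if $K(V_J\ck,u\beta)=0$.
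In that case $K(V_J\ck,\beta)=0$ as well.
\end{proof}

\section{Eigenvalues and eigenvectors of essential elements}\label{sec:eigen}
An element $w\in\widehat W$ changes the signs of only finitely many roots.
So if the orbit of $\beta$ is infinite, then $w^k\beta$ has a constant sign $\epsilon_+(\beta)$ for $k\gg0$ and a constant sign $\epsilon_-(\beta)$ for $k\ll0$.
The orbit is outward if $(\epsilon_-,\epsilon_+)=(-1,1)$ and inward if $(\epsilon_-,\epsilon_+)=(1,-1)$.
We call it \newword{even} if $\epsilon_-=\epsilon_+$.

\begin{lemma}[Cf.\ {\cite{Krammer}}]\label{index}
There are exactly $\ell_\infty(w)$ outward orbits, and there is at least one if $w$ has infinite order.
If $f:\Phi\to\mathbb R$ is $w$-invariant and $f(-\beta)=-f(\beta)$, then
\[\sum_{\beta\in\inv(w)}f(\beta)=\sum_{\cO\ \mathrm{outward}}f(\cO).\]
\end{lemma}
\begin{proof}
An orbit containing both signs meets $\pm\inv(w)$, so there are finitely many such orbits.
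As $k\to\infty$, each outward orbit contributes $k+O(1)$ roots to $\inv(w^k)$, and each of the others contributes $O(1)$.
This gives the count.
If there is no outward orbit, then $\ell(w^k)$ is bounded and $w$ has finite order.

The left side of the formula equals $\frac14\sum_{\beta\in\Phi}f(\beta)(\sgn\beta-\sgn w^{-1}\beta)$.
Over one orbit $\cO$, this sum telescopes to $0$ if $\cO$ is finite and to $\frac14(\epsilon_+-\epsilon_-)f(\cO)$ otherwise.
Negation pairs outward orbits with inward orbits, and the formula follows.
\end{proof}

An element of $W$ is \newword{essential} if it lies in no proper parabolic subgroup.

\begin{lemma}\label{support}
Suppose $A$ is irreducible and $w$ is essential.
Every eigenvector $y$ of $w$ in $\cZ\ck$ is stably positive.
\end{lemma}
\begin{proof}
Replacing $(y,w)$ by $(uy,uwu^{-1})$, we may assume that the support $I$ of $y$ has the least size among vectors in $Wy$.
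We must show that $I=\set{1,\dots,n}$.

Write $w=adb$, where $a,b\in W_I$ and $d$ is the shortest element of $W_IwW_I$.
Then $d^{\pm1}\alpha_i\ck$ is positive for $i\in I$.
By minimality $by$ has support exactly $I$, and $d(by)=a^{-1}wy$ lies in $V_I\ck$.
Hence $d\alpha_i\ck\in V_I\ck$ for all $i\in I$.
So $d$ and $d^{-1}$ preserve the cone $V_I\ck\cap V_+\ck$, and $d$ permutes the $\alpha_i\ck$ with $i\in I$.

No component of $I$ is of finite type, since its longest element would move $y$ out of $V\ck_+$.
So some $z\in\cK\ck$ has support $I$.
Averaging over the powers of $d$, we may assume $dz=z$.
Then every letter $s_j$ of a reduced word for $d$ has $K(z,\alpha_j)=0$.
If $I$ is proper, irreducibility gives $j\notin I$ with $K(z,\alpha_j)<0$.
This $s_j$ occurs in none of $a$, $d$, $b$, contradicting that $w$ is essential.
\end{proof}

\begin{lemma}\label{perp}
Suppose $A$ is irreducible of indefinite type and $y$ is stably positive.
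Only finitely many roots $\beta$ have $K(y,\beta)=0$, and they are real.
\end{lemma}
\begin{proof}
A nonzero $z\in V_+$ has $K(\eta,z)<0$, so $K(V\ck,z)\neq0$.
By \cref{outside}, no imaginary root has $K(y,\beta)=0$.
If infinitely many real roots do, then \cref{pigeon,pair} (after negating one root if needed) give $u\in W$ and a nonzero $z\in\cK$ with $K(uy,z)=0$.
But $uy$ has positive coordinates, and the numbers $K(\alpha_i\ck,z)$ are nonpositive and not all zero.
This is a contradiction.
\end{proof}

\begin{proposition}\label{eigen}
Suppose $A$ is irreducible of indefinite type and $w$ is essential.
There are stably positive $y^+,y^-\in V\ck$ and real numbers $\lambda,\mu>1$ with $wy^+=\lambda y^+$ and $w^{-1}y^-=\mu y^-$, such that
\[\sgn K(y^+,\beta)=-\epsilon_-(\beta),\qquad \sgn K(y^-,\beta)=-\epsilon_+(\beta)\]
for every root $\beta$ with infinite orbit.
Both pairings vanish if the orbit is finite.
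\end{proposition}
\begin{proof}
We construct $y^+$; applying the result to $w^{-1}$ gives $y^-$.
Let $X\subseteq V\ck$ be the real part of the sum of the generalized eigenspaces of $w$ for eigenvalues of modulus at least $1$.
Let $C$ be the set of $y\in\cZ\ck\cap X$ with $\epsilon_-(\beta)K(y,\beta)\le0$ for every root $\beta$ with infinite orbit.
This is a closed convex cone in $V\ck_+$, and $wC=C$.

We claim that any accumulation point $y$ of $w^k\eta/\hgt(w^k\eta)$, as $k\to+\infty$, lies in $C$.
It is in $\cZ\ck$ because $\eta$ is.
It is in $X$ because $\hgt(w^k\eta)\ge\hgt\eta$, while the component of $w^k\eta$ in the invariant complement of $X$ tends to $0$.
Finally, $K(w^k\eta,\beta)=K(\eta,w^{-k}\beta)$ has sign $-\epsilon_-(\beta)$ for large $k$.
Thus $C\ne\set0$.

Brouwer's theorem, applied to the vectors of height $1$ in $C$, gives an eigenvector $y^+\in C$ with eigenvalue $\lambda>0$.
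Since $y^+\in X$, we have $\lambda\ge1$.
By \cref{support}, $y^+$ is stably positive.
By \cref{perp}, the $w$-stable set of roots with $K(y^+,\beta)=0$ is finite, so it contains no infinite orbit.
This proves the assertion about signs.

Suppose $\lambda=1$.
Then $f=K(y^+,\,\cdot\,)$ is $w$-invariant, so \eqref{telescope} and \cref{index} give
\[0=\hgt(y^+)-\hgt(w^{-1}y^+)=\sum_{\beta\in\inv(w)}f(\beta)=\sum_{\cO\ \mathrm{outward}}f(\cO).\]
Each term on the right is positive.
There is at least one term, because an essential element of an infinite group has infinite order.
This contradiction shows that $\lambda>1$.
Finally, $K(y^+,w^k\beta)=\lambda^{-k}K(y^+,\beta)$ can be periodic in $k$ only if it is zero.
\end{proof}

In affine type a generalized eigenvector takes over this role, as in \cite{RS}.

\begin{proposition}\label{aff eigen}
Suppose $A$ is irreducible of affine type and $w\in W$ has infinite order.
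Let $N>0$ be a multiple of the order of the finite group induced by $W$ on $V\ck/\mathbb R\delta\ck$.
There are $\tau\in V\ck$ and $\kappa>0$ such that $w^N\tau=\tau+\kappa\delta\ck$, and such that the orbit of a real root $\beta$ is finite, outward or inward according as $K(\tau,\beta)$ is zero, positive or negative.
\end{proposition}
\begin{proof}
The space $V\ck$ has an invariant positive semidefinite form $(\,\cdot\,,\,\cdot\,)$ with radical $\mathbb R\delta\ck$, and $K(y,\beta)=2(y,\beta\ck)/(\beta\ck,\beta\ck)$.
The map $w^N-1$ is nonzero, kills $\delta\ck$, and has image in $\mathbb R\delta\ck$.
So $w^Ny=y+(\tau,y)\delta\ck$ for some $\tau\notin\mathbb R\delta\ck$.
Take $\kappa=(\tau,\tau)$, and observe that $w^{Nk}\beta\ck=\beta\ck+k(\tau,\beta\ck)\delta\ck$.
\end{proof}

\section{$w$-Orbits of roots}\label{sec:orbits}
We now prove \cref{main,cox}.
Say that a linear functional $\psi$ on $V$ is \newword{adapted} to $w$ if
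\begin{enumerate}[\qquad(a)]
\item $\psi$ vanishes on finite orbits;
\item $\psi$ is positive on outward orbits; and
\item on each even orbit with $\epsilon_\pm=1$, the sequence $\psi(w^k\beta)$ increases strictly from $-\infty$ to $+\infty$.
\end{enumerate}

\begin{lemma}\label{reduce}
If $u\in W$ and $\psi$ is adapted to $uwu^{-1}$, then $\psi\circ u$ is adapted to $w$.
If $N>0$ and $\psi$ is adapted to $w^N$, then $\psi'=\sum_{j=0}^{N-1}\psi\circ w^j$ is adapted to $w$.
\end{lemma}
\begin{proof}
The first assertion holds because $u$ changes the signs of only finitely many roots.
For the second, note that finiteness of the orbit of $\beta$ and the signs $\epsilon_\pm(\beta)$ are the same for $w$ and for $w^N$.
This gives (a), (b) and the limits in (c).
Monotonicity follows from $\psi'(w\beta)-\psi'(\beta)=\psi(w^N\beta)-\psi(\beta)$.
\end{proof}

\begin{proposition}\label{adapted}
Every $w\in\widehat W$ has an adapted functional.
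\end{proposition}
\begin{proof}
By \cref{reduce}, we may assume that $w\in W$, and then that $w\in W_J$ with $|J|$ as small as possible among the conjugates of $w$.
Let $J_1,\dots,J_r$ be the components of $J$, and write $w=w_1\cdots w_r$ with $w_i\in W_{J_i}$.
By minimality, $w_i$ is essential in $W_{J_i}$.
In particular it has infinite order unless $J_i$ is of finite type.

Choose $N>0$ so that $w_i^N=1$ for components of finite type and \cref{aff eigen} applies to the affine components.
It suffices to find a functional adapted to $v=w^N$.
Define $\zeta_i\in V\ck_{J_i}$ to be $0$, $\tau_i$ or $y_i^+-y_i^-$ according as $J_i$ is finite, affine or indefinite.
Here we use \cref{aff eigen,eigen} for $w_i\in W_{J_i}$.
Put $\psi=\sum_iK(\zeta_i,\,\cdot\,)$.
Since $w$ acts on $V\ck_{J_i}$ as $w_i$, every $\beta\in\Phi$ satisfies
\begin{equation}\label{along}
K(\zeta_i,v^k\beta)=
\begin{cases}
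K(\tau_i,\beta)-k\kappa_iK(\delta_i\ck,\beta)&\text{if $J_i$ is affine,}\\
\lambda_i^{-Nk}K(y_i^+,\beta)-\mu_i^{Nk}K(y_i^-,\beta)&\text{if $J_i$ is indefinite.}
\end{cases}
\end{equation}

First let $\beta$ be a real root in $V_J$.
It lies in a single $V_{J_i}$, and only $\zeta_i$ contributes to $\psi$ on its orbit.
If $J_i$ is of finite type, the orbit is finite and $\psi$ vanishes on it.
If $J_i$ is affine, the orbit is not even, and \cref{aff eigen} gives (a) and (b).
If $J_i$ is indefinite, \cref{eigen} gives (a), and on an infinite orbit it gives
\[\psi(v^k\beta)=-\epsilon_-(\beta)\,a\lambda_i^{-Nk}+\epsilon_+(\beta)\,b\mu_i^{Nk}\qquad\text{with }a,b>0.\]
Properties (b) and (c) follow.

Now let $\beta$ be any other root.
Its orbit has constant sign, and we may assume the sign is positive.
For each $J_i$ not of finite type, apply \cref{outside} to $\delta_i\ck$ or to $y_i^\pm$.
One possibility is that $K(V\ck_{J_i},\beta)=0$.
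Then $w_i$ fixes $\beta$ and \eqref{along} is identically zero.
The other is that $K(\delta_i\ck,\beta)$, or each of $K(y_i^\pm,\beta)$, is negative.
Then \eqref{along} increases strictly from $-\infty$ to $+\infty$.

If the first possibility holds for every such $i$, then $v\beta=\beta$ and $\psi(\beta)=0$.
Otherwise $\psi(v^k\beta)$ increases strictly from $-\infty$ to $+\infty$, so the orbit is infinite and satisfies (c).
\end{proof}

\begin{proof}[Proof of \cref{main}]
Let $\psi$ be adapted to $w$.
For every $t>0$, the functional $\phi=\psi+t\,\psi\circ w$ is also adapted.
If the orbit of $\beta$ is infinite, then $\psi(\beta)$ and $\psi(w\beta)$ are not both zero, so $\phi(\beta)=0$ for at most one $t$.
Since $\Phi$ is countable, some $t$ makes $\phi$ nonzero on every infinite orbit.
This proves (1).
Parts (2) and (3) follow from (b), (c), \cref{index} and the symmetry $\beta\mapsto-\beta$.
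Part (4) follows from \cref{eigen,perp}.
\end{proof}

\begin{proof}[Proof of \cref{cox}]
Applying $s_n,\dots,s_1$ in turn to a vector $x$, we find that $x'=cx$ has coordinates
\[x_i'=-x_i-\sum_{j<i}a_{ij}x_j-\sum_{j>i}a_{ij}x_j'.\]
That is, $A_+c=-A_-$.
The same computation shows that $\gamma_j=s_1\cdots s_{j-1}\alpha_j$ satisfies $A_+\gamma_j=\alpha_j$.
Put $\phi=\eta A_+$.
Then $\phi(\gamma_j)=\eta_j>0$, so $\phi$ is positive on $\inv(c)=\Proj$.
Also
\begin{equation}\label{step}
\phi(c\beta)=-\eta A_-\beta=\phi(\beta)-\eta A\beta.
\end{equation}
So applying $c$ increases $\phi$ at a positive root and decreases it at a negative root.
The size of the change is bounded away from $0$.

A passage from positive to negative along an orbit lands in $-\inv(c)$, where $\phi<0$.
Starting at $\gamma_j$ and moving forward, $\phi$ increases as long as the roots are positive, so no such passage occurs.
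Moving backward from $\gamma_j$, the first root $c^{-1}\gamma_j$ is negative, and $\phi$ increases as long as the roots are negative, so again no such passage occurs.
Thus $c^k\gamma_j$ is positive exactly when $k\ge0$, and $\phi>0$ on the whole orbit.
In particular the $\gamma_j$ lie in distinct outward orbits.
Every orbit containing both signs meets $\pm\inv(c)$, and $\Inj=-c^{-1}\Proj$.
This proves (2).

On an orbit of positive roots, \eqref{step} shows that $\phi$ increases strictly from $-\infty$ to $+\infty$.
With (2) and negation, this proves (1).
Each orbit of positive roots contains exactly one $\beta$ with $\phi(\beta)\le0<\phi(c\beta)$, and by \eqref{step} these are the inequalities defining $\Omega^c$.
No other orbit contains such a root, because $\phi$ has constant sign on the orbits in (2) and decreases on orbits of negative roots.
This proves (3).
\end{proof}

\section{Counting $c$-orbits}\label{sec:count}
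In this section we prove \cref{count}.
The statement depends only on the Coxeter system and $c$, so we use the geometric representation, which is of indefinite type.
The plan is to show that, with finitely many exceptions, finitely many signs $\sgn K(\gamma,\beta)$ decide whether $\beta$ has least depth in its orbit.
Sign conditions of this kind can be counted by a transfer matrix.

\begin{lemma}[Cf.\ {\cite{Dyer}}]\label{neg}
If $z,z'\in\cZ$, then $K(z,z')\le0$.
Moreover $K(z,z')\le K(z,\beta)K(z',\beta)$ for every root $\beta$.
\end{lemma}
\begin{proof}
Let $t>0$.
By \eqref{telescope}, $\hgt(u(z'+t\eta))\ge t\hgt(u\eta)\to\infty$ as $\ell(u)\to\infty$.
So some $u$ minimizes this height, and then $u(z'+t\eta)\in\cK$.
As $uz\in V_+$, we get $K(z,z'+t\eta)\le0$.
Let $t\to0$.
The second inequality is the first one applied to $z$ and $t_\beta z'$.
\end{proof}

Every power $c^m$ with $m>0$ is essential.
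Indeed, if $c^m\in uW_Ju^{-1}$, then all roots with outward orbit lie in $uV_J$, whereas $\Proj$ is a basis of $V$ consisting of such roots.
Fix $y^\pm$ and $\lambda$ for $c$ as in \cref{eigen}.
Then $K(y^+,\beta)>0>K(y^-,\beta)$ on outward orbits.

\begin{lemma}\label{nested}
If $\gamma,\gamma'\in\Proj$, then $c^k\gamma'-\gamma\in W\cK$ for all large $k$.
\end{lemma}
\begin{proof}
We first claim that $\beta'-\beta\in W\cK$ whenever $\beta,\beta'$ have outward orbits, $|K(\beta,\beta')|\ge2$, and $K(y^+,\beta')<K(y^+,\beta)$.
If $K(\beta,\beta')\le-2$, then \cref{pair} puts $\beta+\beta'$ in $\pm\cZ$.
This contradicts \cref{neg}, since $y^+$ and $y^-$ pair with $\beta+\beta'$ with opposite signs.
So $K(\beta,\beta')\ge2$, and \cref{pair} gives $\beta'-\beta\in\pm W\cK$.
Pairing with $y^+$ and using \cref{neg} determines the sign, which proves the claim.
Applying \cref{pigeon} to the orbit of $\gamma$, we obtain $m>0$ with $c^m\gamma-\gamma\in\cZ$.

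Let $F=\set{z\in\cZ:K(y^+,z)=0}$, a closed convex $c$-stable cone.
By the second part of \cref{neg}, $K(z,\beta)\ge0$ for $z\in F$ and $\beta$ in an outward orbit.
Let $F_0=\set{z\in F:K(z,\gamma)=0}$.
For $z\in F_0$, \cref{neg} gives $0\le K(z,c^m\gamma)\le K(z,\gamma)=0$.
So $c^{-m}F_0\subseteq F_0$.
If $F_0\neq\set0$, then by Brouwer's theorem it contains an eigenvector of $c^m$.
This eigenvector is orthogonal to all $c^{mj}\gamma$, contradicting \cref{support,perp}.
Hence $K(z,\gamma)>0$ for all nonzero $z\in F$.

As $k\to+\infty$, the height of $c^k\gamma'$ tends to infinity.
Every accumulation point of $c^k\gamma'/\hgt(c^k\gamma')$ lies in $\cZ$, since each $u\in W$ makes only finitely many positive roots negative.
It lies in $F$, since $K(y^+,c^k\gamma')=\lambda^{-k}K(y^+,\gamma')\to0$.
Therefore $K(c^k\gamma',\gamma)\to+\infty$, and the claim applies for all large $k$.
\end{proof}

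If $z\in u\cK$, then $K(z,\beta)\le0$ for every positive root $\beta$ outside the finite set $\inv(u)$.
We use this in both of the next two lemmas.

For a positive root $\beta\ne\alpha_i$, we have $\dep(s_i\beta)=\dep\beta-\sgn K(\alpha_i,\beta)$ by \cite[Lemma~4.6.2]{BB}.
Define
\[\Delta(\beta)=-\sum_{\gamma\in\Proj}\sgn K(\gamma,\beta)\]
for every root $\beta$.
Then $\dep(c^{-1}\beta)-\dep\beta=\Delta(\beta)$ for positive $\beta\notin\Proj$.

\begin{lemma}\label{window}
There are an integer $M\ge1$ and a finite set $E$ with $\Proj\subseteq E\subseteq\Phi^+$ having the following property.
If $k\ge M$, the roots $\beta,c^{-1}\beta,\dots,c^{-k}\beta$ lie in $\Phi^+\setminus E$, and $\Delta(\beta)>-n$, then $\Delta(c^{-k}\beta)=n$.
\end{lemma}
\begin{proof}
Choose $m\ge1$ so that \cref{nested} holds for all $\gamma,\gamma'\in\Proj$ and $k\ge m$, and let $M=2m$.
Let $E$ consist of $\Proj$ and the positive roots that pair positively with some $c^h\gamma'-\gamma$, where $m\le h<2m$.
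Every integer that is at least $m$ is a sum of integers in $[m,2m)$.
So for $\beta$ as in the statement and all $\gamma,\gamma'\in\Proj$,
\[K(c^j\gamma',\beta)\le K(c^i\gamma,\beta)\qquad\text{whenever }0\le i\text{ and }i+m\le j\le k.\]
Suppose $\Delta(\beta)>-n$ and $\Delta(c^{-k}\beta)<n$.
Then $K(\gamma,\beta)\le0\le K(c^k\gamma',\beta)$ for some $\gamma,\gamma'\in\Proj$.
For every $\gamma''\in\Proj$ we get
\[0\le K(c^k\gamma',\beta)\le K(c^m\gamma'',\beta)\le K(\gamma,\beta)\le0.\]
So $\beta$ is orthogonal to the basis $c^m\Proj$, which contradicts $K(\beta,\beta)=2$.
\end{proof}

The next lemma refines de Man's theorem \cite{deMan}, using the method of small roots from \cite{BH}.

\begin{lemma}\label{automaton}
Prescribe the sign of $K(\gamma,\beta)$ for finitely many roots $\gamma$.
Then $\sum q^{\dep\beta}$, summed over the positive roots $\beta$ with these signs, is rational.
\end{lemma}
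\begin{proof}
A positive root \newword{dominates} another if every element of $W$ that makes the first negative also makes the second negative.
Let $\Sigma$ be the set of positive roots that dominate at most $m$ others.
Take $m$ large enough that $\pm\Sigma$ contains the simple roots and the given roots.
The set $\Sigma$ is finite \cite[Corollary~3.9]{Fu}.
If $\gamma\in\Sigma$ and $K(\alpha_i,\gamma)>-2$, then $s_i\gamma\in\pm\Sigma$ \cite[Proposition~3.3]{DH}.
Call $(\sgn K(\gamma,\beta))_{\gamma\in\Sigma}$ the \newword{pattern} of $\beta$.

Let $\beta$ be a positive root with $K(\alpha_i,\beta)<0$.
We claim that, when $\dep\beta$ is large, $i$ and the pattern of $\beta$ determine the pattern of $s_i\beta$.
Let $\gamma\in\Sigma$.
If $s_i\gamma\in\pm\Sigma$, use $K(\gamma,s_i\beta)=K(s_i\gamma,\beta)$.
Otherwise $K(\alpha_i,\gamma)\le-2$, so $\gamma+\alpha_i\in W\cK$ by \cref{pair}.
For $\beta$ of large depth this gives
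\[K(\gamma,s_i\beta)\le-K(\alpha_i,s_i\beta)=K(\alpha_i,\beta)<0,\]
and the claim follows.

A root $\beta'$ of depth $d+1\ge2$ is $s_i\beta$ for a unique pair $(i,\beta)$ in which $i$ is the least index with $K(\alpha_i,\beta')>0$.
Here $\dep\beta=d$, and the condition on $i$ is read from the pattern of $\beta'$.
So for large $d$, the vector counting roots of depth $d+1$ by pattern is a fixed matrix times the corresponding vector for depth $d$.
Rationality follows.
\end{proof}

\begin{proof}[Proof of \cref{count}]
A \newword{run} is a maximal string of consecutive roots $\beta_k=c^{-k}\beta$ in $\Phi^+\setminus E$.
A run that is not a whole orbit has an end adjacent to $E$ or to a negative root, so there are only finitely many such runs.

For each run there is an integer $j$ such that, for indices $k$ in the run,
\begin{equation}\label{shape}
\Delta(\beta_k)=-n\ \text{ if }k<j,\qquad \Delta(\beta_k)=n\ \text{ if }k\ge j+M.
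\end{equation}
Indeed, by \cref{window} we can take the least index with $\Delta(\beta_j)>-n$.
Such indices cannot be unbounded below, since then $\Delta$ would equal $n$ throughout and depths would become negative.
If there is no such index, positivity of depth shows that the indices of the run are bounded above, and any larger $j$ works.

Call a positive root $\beta$ \newword{central} if
\[\sum_{i=0}^{k-1}\Delta(c^{-i}\beta)\ge0\quad\text{and}\quad\sum_{i=1}^{k}\Delta(c^{i}\beta)<0\qquad\text{for }1\le k\le M.\]
This depends only on finitely many signs, so by \cref{automaton} the depth series of the central roots is rational.
By \eqref{shape}, if $\beta_k$ is central and is not the first root of its run, then $j\le k\le j+M$.
Thus each run contains finitely many central roots.

Now consider a run that is a whole orbit.
There $\beta_k$ is central exactly when its depth is less than that of the $M$ preceding roots and at most that of the $M$ following roots.
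By \eqref{shape}, the minimum depth is attained only in $[j,j+M]$.
So the orbit has exactly one central root, namely the first root of minimum depth.
Only finitely many orbits meet $E$.
Hence $G_c(q)$ differs from the depth series of the central roots by a polynomial, and it is rational.

Let $r_d$ be the number of positive roots of depth at most $d$, and let $p_d$ be the number of orbits $\cO\subseteq\Phi^+$ with $\dep\cO\le d$.
By \eqref{shape}, a run has at most $2d+M$ roots of depth at most $d$.
So there is a constant $C$ with
\[p_d\le r_d\le Cd\,(p_d+1)\qquad(d\ge1).\]
The two exponential growth rates therefore agree.

Finally, elements of $W$ of length at most $d$ have distinct inversion sets, which consist of roots of depth at most $d$.
So these elements determine distinct regions of an arrangement of $r_d$ hyperplanes in $V^*$, and there are at most $(r_d+1)^n$ of them.
An irreducible Coxeter group that is neither finite nor affine has exponential growth \cite{Harpe}.
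Hence $r_d$ grows exponentially.
\end{proof}

\end{document}
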